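\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title[Constant curvature graphs in hyperbolic space]
{A short proof of the optimal regularity of constant curvature graphs
in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Xiao on boundary expansions
of convex hypersurfaces of constant curvature in $\mH^{n+1}$ with finitely
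smooth asymptotic boundary. The solution is approximated, at one boundary point
at a time, by polynomials with logarithmic terms. The approximation rests on one
estimate for a Newtonian potential in $\R^{2n+2}$, and it yields the tangential
and the normal regularity together.
\end{abstract}

\maketitle

\section{Introduction}

Guan, Spruck, Szapiel and Xiao \cite{GSS,GS,GSX} constructed complete strictly
convex hypersurfaces of constant curvature in $\mH^{n+1}$ with a given boundary
at infinity. Their results cover the equations
\begin{equation}\label{geo}
f(\kappa):=\big(H_n(\kappa)/H_l(\kappa)\big)^{1/(n-l)}=\sigma,
\qquad n\ge2,\quad 0\le l<n,\quad 0<\sigma<1,
\end{equation}
where $\kappa_1,\dots,\kappa_n>0$ are the hyperbolic principal curvatures and
$H_k$ is the $k$-th elementary symmetric function, scaled so that
$H_k(1,\dots,1)=1$. This paper concerns the regularity of such a hypersurface at
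infinity, in the half-space model.

For constant mean curvature, this question goes back to Lin \cite{Lin} and
Tonegawa \cite{Ton}, and expansions with finitely smooth data are due to Han and
Jiang \cite{HJ} and to Han and Wang \cite{HW}. Jiang and Xiao \cite{JX} obtained
the expansion for \eqref{geo}. They construct barriers up to order $n+1$ and then
apply the two-stage theory of \cite{HJ}. The first stage proves tangential
regularity by differentiating the equation and estimating each derivative with
barriers. The second treats the equation as an ordinary differential equation in
the normal variable and follows the remainders through iterated integrals.
Related results were later proved for linear equations \cite{HX} and in higher
codimension \cite{JXie}. The proof below needs neither stage, and it uses no
result of these papers.

As in \cite{Lin,JX}, write the hypersurface near a boundary point as the graph of
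a function $u$ over a vertical half-plane. Points of this half-plane are
$y=(x,t)$, with $x\in\R^{n-1}$ and $y_n=t>0$. Let $B_r'=\{|x|<r\}$ and
$G_{r,\delta}=B_r'\times(0,\delta)$. For $q\in\R^n$ put
\[
w(q)=\sqrt{1+|q|^2},\qquad \gamma(q)=I-\frac{q\otimes q}{w(1+w)} .
\]
The principal curvatures are the eigenvalues of $(t\gamma D^2u\,\gamma-u_tI)/w$,
with $w$ and $\gamma$ evaluated at $Du$. Regarding $f$ as a function of a
symmetric matrix, we arrive at the problem
\begin{equation}\label{main}
f(t\gamma D^2u\,\gamma-u_tI)=\sigma w\quad\text{in }G_{r,\delta},
\qquad u=\varphi\quad\text{on }B_r' .
\end{equation}
As in \cite{JX}, the hypersurface is strictly convex throughout, so the matrix in
\eqref{main} is positive definite. The partial sums of the expansion are
\begin{equation}\label{uk}
u_k=\varphi(x)+\sum_{i=1}^{\min\{k,n\}}c_i(x)t^i
+\sum_{i=n+1}^{k}\ \sum_{j=0}^{\lfloor (i-1)/n\rfloor}c_{i,j}(x)t^i(\log t)^j .
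\end{equation}
The following is the main theorem of Jiang and Xiao \cite[Theorem 1.1]{JX}.

\begin{theorem}\label{thm}
Let $p\ge0$ be an integer, $0<\alpha<1$, and $\varphi\in C^{p,\alpha}(B_r')$. Let
$u\in C^1(\bar G_{r,\delta})\cap C^\infty(G_{r,\delta})$ solve \eqref{main}, with
$|Du|+t|D^2u|\le M$. Then there are functions $c_i,c_{i,j}$ on $B_r'$, $i\le p$,
with the following property. For all $0<r'<r$, $0<\delta'<\delta$ and
$0<\epsilon<\alpha$, they belong to $C^{p-i,\epsilon}(\bar B'_{r'})$, and for
$0\le k\le p$, $0\le\tau\le p-k$ and $0\le m\le k$,
\begin{gather}
D_x^\tau\partial_t^m(u-u_k)\in C^\epsilon(\bar G_{r',\delta'}),\label{hol}\\
|D_x^\tau\partial_t^m(u-u_k)|\le Ct^{k-m+\alpha}\quad\text{in }G_{r',\delta'}.
\label{est}
\end{gather}
The coefficients $c_1,\dots,c_n,c_{n+1,1}$ are given explicitly in terms of
$\varphi$ by \eqref{c1} and \eqref{rec}.

Call $n,l,\sigma,p,\alpha,r,r',\delta,\|u\|_{C^0},\|\varphi\|_{C^{p,\alpha}}$ the
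data. There is $\delta_0>0$, depending only on the data, such that for
$t\le\delta_0$ the constant $C$ depends only on the data. For $t>\delta_0$ it
depends in addition on $\delta'$ and $M$.
\end{theorem}

The list of dependencies printed in \cite{JX} is shorter; see
Remark \ref{const}. The convergence theorem for analytic $\varphi$
\cite[Theorem 1.2]{JX} is a separate result and is not treated here.

The proof has three steps. One barrier shows that $u$ is close to a plane at each
boundary point $z$ (Section \ref{lin}). The linearization at that plane is the
Laplacian of $\R^{2n+2}$ in disguise, and the nonlinear terms are of higher
order. Hence the approximation improves by a fixed power at a time, until $u$
agrees to order $p+\alpha$ at $z$ with a polynomial $P_z$ in $x,t,\log t$
(Section \ref{point}). Finally, comparing $P_z$ with $P_{z'}$ gives all the
regularity statements (Section \ref{reg}). The only nonlinear theory we quote
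consists of the interior estimates in Section \ref{int}.

The tools have the following sources. Raising the dimension is Weinstein's device
\cite{Wei}. Pointwise expansions obtained by subtracting Taylor polynomials from
the fundamental solution go back to Bers \cite{Bers} and Calder\'on and Zygmund
\cite{CZ}. Pointwise approximation for fully nonlinear equations is due to
Caffarelli \cite{Caf}, and generalized polynomials were used for degenerate
problems in \cite{DS,KLY}. The passage from pointwise expansions to regularity is
Whitney's \cite{Whi}. Savin's theorem was applied near a boundary at infinity by
Li, Nguyen and Xiong \cite{LNX}. The recursion \eqref{rec} is that of
\cite[Section 3]{JX}, and the bound $\lfloor(i-1)/n\rfloor$ appears in \cite{HJ}.

\section{Preliminaries}

\subsection{The curvature operator}
On positive definite matrices, $f$ is smooth, elliptic, concave and homogeneous
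of degree one, with $f(I)=1$; see \cite{GSS}. In terms of the extreme
eigenvalues,
\begin{equation}\label{f}
\kappa_{\min}\le f\le\kappa_{\max},\qquad
f^{n-l}\le C\kappa_{\min}\kappa_{\max}^{n-l-1}.
\end{equation}
Setting $f=0$ on all other symmetric matrices gives a continuous nondecreasing
function. Put
\[
Jv=(Dv,tD^2v),\qquad F(q,X)=f\big(\gamma(q)X\gamma(q)-q_nI\big)-\sigma w(q).
\]
The equation in \eqref{main} is then $F(Ju)=0$.

\subsection{Planes and the linearized operator}\label{planes}
An affine function with gradient $q$ is a solution exactly when
$-q_n=\sigma w(q)$. For $p\ge1$ and $z\in B_r'$, one such function is
$\ell_z=\varphi(z)+q(z)\cdot(x-z,t)$, where
\begin{equation}\label{c1}
q(z)=(D\varphi(z),c_1(z)),\qquad
c_1=-\sigma\sqrt{\frac{1+|D\varphi|^2}{1-\sigma^2}} .
\end{equation}
Let $q=q(z)$ and $g=\gamma^2=I-w^{-2}q\otimes q$, so that $g^{nn}=1-\sigma^2$.
The differential of $f$ at a positive multiple of $I$ is
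$\frac1n\operatorname{tr}$. Using $\sigma=-q_n/w$, we get
\begin{equation}\label{Lq}
n\,dF_{(q,0)}[Jv]=tg^{ij}v_{ij}-ng^{nj}v_j=:L_qv .
\end{equation}
Choose an orthogonal matrix $O$ with $O^Te_n=\gamma e_n/|\gamma e_n|$, and set
$S=\sqrt{1-\sigma^2}\,O\gamma^{-1}$. Then $S^Te_n=e_n$ and
$SgS^T=(1-\sigma^2)I$. So the change of variables $y\mapsto Sy$ leaves $t$
unchanged and turns $L_q$ into $(1-\sigma^2)L$, where
\[
L=t\Delta-n\partial_t .
\]

\subsection{Interior estimates}\label{int}
Let $U$ be a smooth solution of $\cF(Y,DU,D^2U)=0$ in $B_1\subset\R^n$, where
$\cF=\cF(Y,\xi,X)$. We use two standard theorems.

(A) \emph{Evans--Krylov} \cite[Theorem 17.14]{GT}. Suppose that $\cF$ is smooth,
elliptic and concave in $X$, and that $(Y,DU,D^2U)$ stays in a compact subset of
its domain. Then $DU$ is bounded in $C^{1,\epsilon_0}(B_{1/2})$, where
$\epsilon_0>0$ and the bound depend only on $\cF$ and the compact set.

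(B) \emph{Savin} \cite[Theorem 1.1]{Sav}. Suppose that $\cF$ is continuous and
nondecreasing in $X$, that $\cF(Y,0,0)=0$, and that $\cF$ is smooth and uniformly
elliptic for $|\xi|,|X|\le\eta$. There is $\eta_0>0$, depending only on $n$,
$\eta$, the ellipticity constants and the $C^2$ norm of $\cF$ on that set, such
that $|U|\le\eta_0$ implies $\|U\|_{C^{2,1/2}(B_{1/2})}\le\eta$.

In both cases the Schauder estimates then bound every derivative of $U$ in
$B_{1/4}$. Theorem (A) applies to our equation, because $|Ju|\le M$ and
\eqref{f} keep the matrix in \eqref{main} in a compact set of positive definite
matrices. Theorem (B) serves only to make the constants near $t=0$ independent
of $M$.

\subsection{Notation for remainders}
We identify $z\in B_r'$ with $(z,0)$, and write $\rho=|y-z|$ and
$B_R^+(z)=\{\rho<R,\ t>0\}$. For $a\ge0$, the notation $v=O_*(\rho^a)$ means that
in some half-ball $B_R^+(z)$ with $R\le1/2$,
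\[
|D^\nu v|\le C_\nu t^{-\nu}\rho^a\qquad\text{for all }\nu\ge0 .
\]
Unless we say otherwise, all radii and constants, and the degrees and
coefficients of all polynomials, are controlled by the data (and by $\nu$),
uniformly in $z$. The product and chain rules give three facts.
\begin{itemize}
\item Exponents add under multiplication.
\item If $Dv=O_*(\rho^a)$, then $Jv=O_*(\rho^a)$.
\item If $W=O_*(\rho^a)$ with $a>0$, and $\cN$ is smooth near $0$ with
$\cN(\xi)=O(|\xi|^K)$ for an integer $K$, then $\cN(W)=O_*(\rho^{Ka})$.
\end{itemize}

\section{Formal expansions}\label{formal}

Consider the monomials $x^\mu t^i(\log t)^j$, and call $|\mu|+i$ their degree.
Let $\cA$ be the span of those with $j=0$ when $i=0$, and let
$\cP=\R[x]+t\cA$. Then $\cA$ is an algebra, and $JP$ has entries in $\cA$ for
every $P\in\cP$. Both spaces are invariant under translations in $x$, dilations,
and the maps $S$. A monomial in $\cA$ of degree greater than $a$ is
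$O_*(\rho^a)$ at $z=0$.

For a polynomial $\bc(\lambda)$ we have
\[
L\big(t^i\bc(\log t)\big)=t^{i-1}(E_i\bc)(\log t),\qquad
E_i=(\partial_\lambda+i)(\partial_\lambda+i-n-1).
\]
Each $E_i$ maps the polynomials in $\lambda$ onto themselves. If $i\ne0,n+1$, it
is bijective and preserves the degree.

\begin{lemma}\label{onto}
The map $L:t\cA\to\cA$ is onto.
\end{lemma}

\begin{proof}
Given a monomial $x^\mu t^{i-1}(\log t)^j\in\cA$, solve $E_i\bc=\lambda^j$. If
$i=1$, then $j=0$ and $\bc$ is constant. So $x^\mu t^i\bc(\log t)\in t\cA$. Its
image under $L$ is the given monomial plus
$t^{i+1}\bc(\log t)\Delta_xx^\mu$, which lies in $\cA$ and has lower degree in
$x$. Now use induction on $|\mu|$.
\end{proof}

The next lemma is used only at the end, to identify the coefficients.

\begin{lemma}\label{shape}
Let $p\ge1$. For $0\le i\le p$ let $\bc_i(x,\lambda)=\sum_{j=0}^Nc_{i,j}(x)\lambda^j$,
with $c_{i,j}\in C^{p-i}$, $\bc_0=\varphi$ and $\bc_1=c_1$. Form $P_z$ from
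$\sum_i\bc_i(x,\log t)t^i$ by replacing each $c_{i,j}$ with its Taylor polynomial
of degree $p-i$ at $z$. Suppose that $F(JP_z)(z,t)=O(t^{p-1+\alpha})$ for every
$z$. Then $\deg_\lambda\bc_i\le(i-1)/n$ for $i\ge1$, and $\varphi$ determines
$\bc_2,\dots,\bc_n$ and $c_{n+1,1}$.
\end{lemma}

\begin{proof}
We have $JP_z(z,t)=(q(z),0)+\sum_{m=1}^{p-1}\xi_m(\log t)t^m$, where $\xi_m$ is
linear in $\bc_{m+1}$, $D_x\bc_m$, $D_x^2\bc_{m-1}$ and their
$\lambda$-derivatives. Expand $F$ at $(q(z),0)$. For $2\le i\le p$ the
coefficient of $t^{i-1}$ must vanish. By \eqref{Lq}, this says that
\begin{equation}\label{rec}
(1-\sigma^2)E_i\bc_i=\Lambda_i .
\end{equation}
Here $\Lambda_i$ consists of the terms of $-n\,dF[\xi_{i-1}]$ that contain
$D_x\bc_{i-1}$ or $D_x^2\bc_{i-2}$, and of the terms
$-\frac n{s!}d^sF[\xi_{m_1},\dots,\xi_{m_s}]$ with $s\ge2$ and
$m_1+\dots+m_s=i-1$. In particular it involves only $\bc_0,\dots,\bc_{i-1}$.

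We use induction on $i$. If $i\le n+1$, then $\Lambda_i$ is free of $\lambda$.
For $i\le n$, \eqref{rec} therefore determines $\bc_i=c_i$, which is free of
$\lambda$. For $i=n+1$, it gives
$\partial_\lambda\bc_{n+1}=\Lambda_{n+1}/((n+1)(1-\sigma^2))$. If $i>n+1$, then
$\deg\xi_m\le m/n$ for $m\le i-2$, and so
$\deg\bc_i=\deg\Lambda_i\le(i-1)/n$.
\end{proof}

\section{Estimates of the linear term}\label{lin}

Set $R_0=\frac13\min\{r-r',\delta,1\}$, $b=\min\{\alpha,(1-\sigma)/5\}$ and
$\beta=b/2$.

\begin{lemma}\label{barrier}
Let $|z|\le r'+R_0$. If $p\ge1$, then $|u-\ell_z|\le C\rho^{1+b}$ in
$B_{R_0}^+(z)$. If $p=0$, then $|u(z,t)-\varphi(z)|\le Ct^\alpha$ for $t<R_0$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine solution with gradient $q$. Let $K>0$, $\theta=t+b\rho$
and $\psi=K\theta^{1+b}$. We claim that $\pm(u-\ell)-\psi$ has no interior local
maximum.

Suppose it has one, and put $s=K(1+b)\theta^b$ at that point. There
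$Du=q\pm sD\theta$, with $\theta_t\ge1$ and $|D\theta|\le1+b$. Also
\[
\pm tD^2u\le tD^2\psi
=bs\Big(\frac t\theta D\theta\otimes D\theta+tD^2\rho\Big)\le3bsI .
\]
Since $\gamma^2\le I$ and $-q_n=\sigma w(q)$, it follows that
\[
\pm(t\gamma D^2u\,\gamma-u_tI)\le\big(\pm\sigma w(q)-(1-3b)s\big)I .
\]
By \eqref{main} and \eqref{f}, $\sigma w(Du)$ lies between the extreme
eigenvalues of $t\gamma D^2u\,\gamma-u_tI$. As $w$ is $1$-Lipschitz,
\[
(1-3b)s\le\sigma|w(Du)-w(q)|\le\sigma(1+b)s .
\]
This gives $1-\sigma\le4b$, a contradiction. The claim follows.

If $p\ge1$, take $\ell=\ell_z$. For large $K$ we have $|u-\ell|\le\psi$ on
$\partial B_{R_0}^+(z)$: on the flat part because $b\le\alpha$, and on the curved
part because $u$ is bounded. By the claim, the same inequality holds inside.

If $p=0$, take $\ell=\varphi(z)-\sigma(1-\sigma^2)^{-1/2}t$ and
$K=C_1h^{\alpha-1-b}$, with $0<h<R_0$ and $C_1$ large. Since
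$\rho^\alpha\le h^\alpha+h^{\alpha-1-b}\rho^{1+b}$, we have
$|u-\ell|\le\psi+Ch^\alpha$ on the boundary, and hence inside. Evaluate at
$(z,h)$.
\end{proof}

Since $u$ is Lipschitz, this proves Theorem \ref{thm} for $p=0$. From now on
$p\ge1$.

\begin{lemma}\label{start}
For $|z|\le r'$ we have $D(u-\ell_z)=O_*(\rho^\beta)$.
\end{lemma}

\begin{proof}
Fix $(x,t)$ with $|x|\le r'+R_0$ and $t<R_0/2$, and set
\[
U(Y)=\frac2t(u-\ell_x)\Big((x,t)+\frac t2Y\Big),\qquad |Y|<1 .
\]
Then $F(q(x)+DU,(2+Y_n)D^2U)=0$, and $|U|\le Ct^b$ by Lemma \ref{barrier}. For
small $t$, theorem (B) bounds all derivatives of $U$ in $B_{1/4}$. (So does (A),
with constants depending on $M$.) The interpolation inequality
$\|U\|_{C^\nu}^2\le C\|U\|_{C^0}\|U\|_{C^{2\nu}}$ now gives
$|D^\nu U(0)|\le C_\nu t^\beta$. That is,
\[
|D^\nu(u-\ell_x)|\le C_\nu t^{1-\nu+\beta}\quad\text{at }(x,t).
\]
Finally, $D(\ell_x-\ell_z)$ is the constant vector $q(x)-q(z)$, whose length is
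at most $C|x-z|^\alpha$.
\end{proof}

\section{The expansion at a boundary point}\label{point}

In this section we translate the boundary point to the origin. We begin with the
linear estimate on which the proof rests.

\begin{lemma}\label{newton}
Let $a>0$ be a non-integer. Let $v$ be smooth in a half-ball, with $|v|\le Ct$
and $Lv=O_*(\rho^a)$. Then $D(v-t^{n+1}Q)=O_*(\rho^a)$ for some polynomial
$Q(x,t)$.
\end{lemma}

\begin{proof}
After a dilation, the hypotheses hold in $B_1^+$. For
$Y=(x,\zeta)\in\R^{n-1}\times\R^{n+3}$ put $t=|\zeta|$, so that $|Y|=\rho$, and
define $V(Y)=t^{-n-1}v(x,t)$. For $t>0$,
\[
\Delta_YV=\Delta_xV+V_{tt}+\frac{n+2}tV_t=t^{-n-2}Lv=:h,
\qquad |V|\le Ct^{-n},\quad |h|\le Ct^{-n-2}\rho^a .
\]
The volume element is a multiple of $t^{n+2}\,dt\,dx$, so $V$ and $h$ are
integrable in $B_1\subset\R^{2n+2}$. Cutting a test function off near $t=0$ at
scale $s$ causes an error of at most $Cs^{-2}\int_{t<2s}|V|\le Cs$. Hence
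$\Delta V=h$ in $B_1$ in the sense of distributions.

Extend $h$ by zero, and let $V_0=\Phi*h$, where $\Phi=c|Y|^{-2n}$ is the
fundamental solution. Write $Z=(x',\zeta')$. Integrating first in $x'$ and then
scaling, we find
\begin{equation}\label{pot}
\int_{\R^{2n+2}}\frac{dZ}{|Y-Z|^{2n}|\zeta'|^{n+2}}
=C\int_{\R^{n+3}}\frac{d\zeta'}{|\zeta-\zeta'|^{n+1}|\zeta'|^{n+2}}=Ct^{-n}.
\end{equation}
Thus $|V_0|\le Ct^{-n}$. The function $V-V_0$ is therefore harmonic and bounded
in $L^1(B_1)$, so its derivatives are bounded in $B_{1/2}$.

Let $m_0$ be the least nonnegative integer greater than $a-n$. Let $\Phi_m(Y,Z)$
be the term of degree $m$ in the Taylor series of $Y\mapsto\Phi(Y-Z)$ at $0$. It
is harmonic in $Y$, and $|\Phi_m|\le C\rho^m|Z|^{-2n-m}$. Moreover,
\begin{equation}\label{shell}
\int_{s<|Z|<2s}|Z|^{-2n-m}|h|\,dZ\le Cs^{a-n-m}.
\end{equation}
Since $a$ is not an integer, the exponent is positive for $0\le m<m_0$ and
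negative for $m=m_0$. So $Q_0=\sum_{0\le m<m_0}\int\Phi_m(Y,Z)h(Z)\,dZ$ is a
well-defined harmonic polynomial. Split the integrals at $|Z|=2\rho$, and use
\eqref{pot} and dyadic sums of \eqref{shell}:
\begin{align*}
|V_0-Q_0|&\le\int_{|Z|<2\rho}|\Phi(Y-Z)h|
+C\sum_{0\le m<m_0}\rho^m\int_{|Z|<2\rho}\frac{|h|}{|Z|^{2n+m}}
+C\rho^{m_0}\int_{|Z|>2\rho}\frac{|h|}{|Z|^{2n+m_0}}\\
&\le Ct^{-n}\rho^a+C\rho^{a-n}\le Ct^{-n}\rho^a .
\end{align*}
Add to $Q_0$ the terms of degree less than $m_0$ in the Taylor series of
$V-V_0$. Since $\rho^{m_0}\le\rho^{a-n}$, we obtain a harmonic polynomial $Q$
with $|V-Q|\le Ct^{-n}\rho^a$ in $B_{1/2}$.

Now $\Delta(V-Q)=h$ and $|D^\nu h|\le C_\nu t^{-n-2-\nu}\rho^a$. Interior
estimates in the balls $B_{t/2}(Y)$ give
$|D^\nu(V-Q)|\le C_\nu t^{-n-\nu}\rho^a$ for $\rho<1/3$. Restrict to
$\zeta=(t,0,\dots,0)$ and multiply by $t^{n+1}$.
\end{proof}

\begin{lemma}\label{solve}
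Let $q=q(0)$, and let $0<a\le p-1+\alpha$ be a non-integer. If
$L_qu=A+O_*(\rho^a)$ with $A\in\cA$, then $D(u-P)=O_*(\rho^a)$ for some $P\in\cP$
with $P(0)=u(0)$.
\end{lemma}

\begin{proof}
We use only that $Du$ is bounded near $0$ and that $u$ has $C^{p,\alpha}$
boundary values. These properties and the classes $\cA$, $\cP$, $O_*$ are
preserved by the map $S$ of Section \ref{planes}. So we may replace $L_q$ by $L$.

Let $T$ be the Taylor polynomial of $\varphi$ of degree $p$ at $0$. Extend
$\varphi-T$ by
\[
\Psi(x,t)=\int(\varphi-T)(x+t\xi)\chi(\xi)\,d\xi ,
\]
where $\chi$ is a smooth function of integral one supported in the unit ball.
Each component of $D\Psi$ is a sum of convolutions of first derivatives of
$\varphi-T$ with smooth kernels at scale $t$. Further derivatives can be put on
the kernels, and each costs a factor $C/t$. Since
$|D(\varphi-T)|\le C|x|^{p-1+\alpha}$, we get $D\Psi=O_*(\rho^a)$, and hence
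$L\Psi=O_*(\rho^a)$.

By Lemma \ref{onto}, choose $P_1\in t\cA$ with $LP_1=A-LT$. The function
$v=u-T-\Psi-P_1$ vanishes on $t=0$ and has bounded gradient, so $|v|\le Ct$. Also
$Lv=O_*(\rho^a)$. Take $Q$ from Lemma \ref{newton}, and set $P=T+P_1+t^{n+1}Q$.
\end{proof}

\begin{theorem}\label{pointwise}
For each $|z|\le r'$ there is $P_z\in\cP$, of degree at most $p$, such that
$u-P_z=O_*(\rho^{p+\alpha})$.
\end{theorem}

\begin{proof}
Take $z=0$, and write $\ell=\ell_0$, $q=q(0)$ and $W=J(u-\ell)$. By
Lemma \ref{start}, $W=O_*(\rho^\beta)$. By \eqref{Lq}, near the origin the
equation reads
\[
L_q(u-\ell)=\cN(W),
\]
where $\cN$ is smooth near $0$ and $\cN(\xi)=O(|\xi|^2)$. Let $\cN_0$ be a Taylor
polynomial of $\cN$ at $0$, of degree so high that
$\cN(W)-\cN_0(W)=O_*(\rho^p)$.

Choose non-integers $\beta=a_0<a_1<\dots<a_I=p-1+\alpha$ with
$a_{i+1}\le a_i+\beta$. We show that for each $i$ there is $P\in\cP$ with
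$P(0)=u(0)$ and $D(u-P)=O_*(\rho^{a_i})$. For $i=0$, take $P=\ell$. Given $P$ for
some $i<I$, put $\Xi=J(P-\ell)$. Then $W-\Xi=O_*(\rho^{a_i})$, and both $W$ and
$\Xi$ are $O_*(\rho^\beta)$. The polynomial $\cN_0$ has no constant or linear
terms, so $\cN_0(W)-\cN_0(\Xi)=O_*(\rho^{a_i+\beta})$. Therefore
\[
L_qu=L_q\ell+\cN_0(\Xi)+O_*(\rho^{a_{i+1}}).
\]
Since $\cA$ is an algebra, $L_q\ell+\cN_0(\Xi)\in\cA$. Lemma \ref{solve} now
completes the induction step.

For $i=I$, integration along rays gives $u-P=O_*(\rho^{p+\alpha})$. The monomials
of $P$ of degree greater than $p$ are also $O_*(\rho^{p+\alpha})$, and we discard
them.
\end{proof}

\section{Tangential and normal regularity}\label{reg}

\begin{proof}[Proof of Theorem \ref{thm}]
By Theorem \ref{pointwise}, there are $R\le1/2$ and $N$ such that, for all
$|z|\le r'$,
\begin{equation}\label{Pz}
|D^\nu(u-P_z)|\le C_\nu t^{-\nu}|y-z|^{p+\alpha}\ \text{ in }B_R^+(z),\qquad
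P_z=\sum_{i=0}^p\sum_{j=0}^NP_z^{ij}(x)t^i(\log t)^j .
\end{equation}
Here $P_z^{ij}$ is a polynomial of degree at most $p-i$. Define
$c_{i,j}(z)=P_z^{ij}(z)$. These numbers are determined by the behavior of
$u(z,t)$ as $t\to0$, so they do not depend on $r'$.

\textbf{Step 1.} \emph{The coefficients.} Let $z,z'\in\bar B'_{r'}$ with
$0<d=|z-z'|\le R/2$. By \eqref{Pz}, $|P_z-P_{z'}|\le Cd^{p+\alpha}$ in
$B_d^+(z')$. All norms on a finite-dimensional space are equivalent. So when
$P_z-P_{z'}$ is written as a polynomial in $(x-z')/d$, $t/d$ and $\log(t/d)$, its
coefficients are at most $Cd^{p+\alpha}$. Substituting
$\log(t/d)=\log t-\log d$, we obtain
\begin{equation}\label{whit}
|\partial_x^\mu(P_z^{ij}-P_{z'}^{ij})(z')|\le Cd^{p-i-|\mu|+\alpha}|\log d|^N,
\qquad|\mu|\le p-i .
\end{equation}
Fix $i,j$ and put $c^\mu(z)=\partial_x^\mu P_z^{ij}(z)$. For $|\mu|<p-i$,
\eqref{whit} implies that $c^\mu$ is differentiable, with
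$\partial_{x_s}c^\mu=c^{\mu+e_s}$. For $|\mu|=p-i$, it says that $c^\mu$ has
modulus of continuity $Cd^\alpha|\log d|^N$. Hence
$c_{i,j}\in C^{p-i,\epsilon}(\bar B'_{r'})$ for every $\epsilon<\alpha$, and
$P_z^{ij}$ is its Taylor polynomial at $z$.

Since $P_z\in\cP$, Lemma \ref{barrier} shows that the terms with $i\le1$ are
$\varphi+c_1t$. By \eqref{Pz} and $F(Ju)=0$, we have
$F(JP_z)(z,t)=O(t^{p-1+\alpha})$. Thus Lemma \ref{shape} applies. The sum
$\sum_{i\le k}\sum_jc_{i,j}t^i(\log t)^j$ has the form \eqref{uk}, with
$c_i=c_{i,0}$ for $i\le n$, and $c_2,\dots,c_n,c_{n+1,1}$ are given by
\eqref{rec}.

\textbf{Step 2.} \emph{The remainder for $t\le\delta_0:=R/2$.} Let $|\mu|\le p-k$
and $m\le k$. For any $z\in\bar B'_{r'}$, split
$\cR=\partial_x^\mu\partial_t^m(u-u_k)$ as $\cR_1+\cR_2$, where
\begin{align*}
\cR_1&=\partial_x^\mu\partial_t^m\Big(u-P_z
+\sum_{i>k}\sum_jP_z^{ij}(x)t^i(\log t)^j\Big),\\
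\cR_2&=\sum_{i\le k}\sum_j\partial_x^\mu(P_z^{ij}-c_{i,j})(x)\,
\partial_t^m\big(t^i(\log t)^j\big).
\end{align*}
Suppose that $d=|x-z|\le t\le\delta_0$. By \eqref{Pz},
\begin{equation}\label{R1}
|\cR_1|+t|D\cR_1|\le Ct^{p-|\mu|-m+\alpha}+Ct^{k+1-m}|\log t|^N
\le Ct^{k-m+\alpha}.
\end{equation}
The term $\cR_2$ vanishes on the line $x=z$. For $d>0$, \eqref{whit} with $z'=x$
gives
\begin{equation}\label{R2}
|\cR_2|\le C\sum_{i\le k}d^{k-i+\alpha}|\log d|^N\,t^{i-m}|\log t|^N
\le Cd^\alpha|\log d|^{2N}\le C_\epsilon d^\epsilon .
\end{equation}

Taking $x=z$ in \eqref{R1} proves \eqref{est}. It also gives
$|\partial_t\cR|\le Ct^{\alpha-1}$, so $\cR$ is uniformly $C^\alpha$ in $t$, up
to $t=0$. It remains to compare $\cR(x,t)$ with $\cR(z,t)$. If $d\ge t$, both are
at most $Ct^\alpha\le Cd^\alpha$ in absolute value. If $d<t$, then by \eqref{R1}
and \eqref{R2} they differ by at most
$Cdt^{\alpha-1}+C_\epsilon d^\epsilon\le C_\epsilon'd^\epsilon$. This proves
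\eqref{hol} for $t\le\delta_0$.

\textbf{Step 3.} \emph{The remainder for $\delta_0/2\le t\le\delta'$.} In this
region, theorem (A) bounds all derivatives of $u$ in terms of the data, $\delta'$
and $M$. By Step 1, $\partial_x^\mu\partial_t^mu_k$ is bounded and of class
$C^\epsilon$ there. So \eqref{hol} and \eqref{est} hold in all of
$G_{r',\delta'}$.
\end{proof}

\begin{remark}
If $p\le n$, or if $c_{n+1,1}\equiv0$, then \eqref{rec} produces no logarithms.
Each $P_z$ is then an ordinary polynomial of degree at most $p$, and \eqref{Pz}
gives $|D^{p+1}u|\le Ct^{\alpha-1}$. Hence
$u\in C^{p,\alpha}(\bar G_{r',\delta'})$, with no loss in the exponent.
Conversely, if $p\ge n+1$, then \eqref{est} gives
$\partial_t^{n+1}u=(n+1)!\,c_{n+1,1}\log t+O(1)$. So $c_{n+1,1}$ is the only
obstruction to this regularity.
\end{remark}

\begin{remark}\label{const}
In \cite{JX} the constant in \eqref{est} is said to depend only on
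$n,p,\alpha,r,\delta$ and the norms of $u$ and $\varphi$. That list is
incomplete. The spherical caps $u=(\varrho^2-|x|^2-(t+\sigma\varrho)^2)^{1/2}$
solve \eqref{main} for large $\varrho$. Let $\varrho$ decrease to the value at
which $u$ vanishes for $|x|=r$, $t=\delta$. Both norms stay bounded, while $u_t$
blows up at those points, so \eqref{est} with $k=m=1$ cannot hold uniformly in
$r'$, $\delta'$ and $M$. The proof in \cite{JX} also relies on $M$, through the
uniform ellipticity in its Lemma 5.1. Here $M$ enters the constant only in
Step 3, and we do not claim that it can be removed there.
\end{remark}

\end{document}
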